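\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\catq}{/\!/}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Is the Luna stratification a topological invariant?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a representation of a complex reductive group $G$. Kuttler and Reichstein, and later Schwarz, gave conditions under which the automorphisms of $V\catq G$ permute the Luna strata. We ask when all homeomorphisms do so.

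For $V=W^r$ with $r>\dim W$ we determine all exceptions, and find that they are the same for homeomorphisms as for algebraic automorphisms. For self-dual $V$ we give necessary and sufficient conditions for local homeomorphisms, and for local biholomorphisms, to preserve the stratification. For general $V$ we show that Schwarz's codimension bound fails topologically, and we find the sharp bound that replaces it.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $G$ is a complex reductive group, not necessarily connected, $V$ is a finite-dimensional representation of $G$, and $\pi\colon V\to X=V\catq G$ is the categorical quotient. Each fiber of $\pi$ contains one closed orbit. Sorting these orbits by the conjugacy classes of their stabilizers divides $X$ into finitely many smooth irreducible \emph{Luna strata}. We write $X_\pr$ for the open (principal) stratum and $\delta(p)$ for the dimension of the stratum through $p$. If the principal stabilizer is trivial, $c(V)$ denotes the codimension of $V\setminus\pi^{-1}(X_\pr)$ in $V$.

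Kuttler and Reichstein~\cite{kr} call the stratification \emph{intrinsic} if every algebraic automorphism of $X$ permutes the strata. We call it \emph{topologically intrinsic} if every homeomorphism between open subsets of $X$, in the classical topology, preserves $\delta$. We call it \emph{analytically intrinsic} if every biholomorphism between open subsets does. The strata are the connected components of the level sets of $\delta$, so
\[ \text{topologically intrinsic}\ \Longrightarrow\ \text{analytically intrinsic}\ \Longrightarrow\ \text{intrinsic}. \]
We consider two questions.

\smallskip
(i) For which $V$ does the stratification have these properties?

\smallskip
(ii) When does every homeomorphism of $X$ map each stratum to itself?

\smallskip
The main theorem of~\cite{kr} says that the stratification of $W^r\catq G$ is intrinsic if $r\ge 2\dim W$, if $W$ is orthogonal and $r>\dim W$, or if $W$ is adjoint and $r\ge3$. By lifting vector fields from $X$ to $V$, Schwarz~\cite{schwarz} showed that algebraic and holomorphic automorphisms permute the strata if $c(V)\ge3$, if $V$ is orthogonal and $c(V)\ge 2$, or if $V$ is $2$-large in his sense. He deduced the bound $r\ge\dim W+2$ when $G^0\subset\SL(W)$, and the optimal bound for adjoint representations of simple groups. On the topological side, Lange~\cite{lange} determined when the quotient by a finite linear group is a manifold, and topological singularities of character varieties are studied in~\cite{fl,glr}.

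We begin with multiple representations. In the following theorem one may always take $d=\dim W$.

\begin{thm}\label{thm1}
Let $W$ be a direct sum of subrepresentations of dimension at most $d$, and let $X=W^r\catq G$.

\smallskip
{\rm(a)} If $r\ge d+2$, the Luna stratification is topologically intrinsic.

\smallskip
{\rm(b)} If $r=d+1$, the following are equivalent: the stratification is topologically intrinsic; it is intrinsic; $X_\pr$ is the smooth locus of $X$.

\smallskip
{\rm(c)} Let $G\subset\GL(W)$, $n=\dim W$ and $r=n+1$. The conditions in {\rm(b)} fail if and only if $G=\SL(W)$ with $n\ge2$, or $G^0=\Sp(W)$ with $n\ge4$.
\end{thm}

Parts (b) and (c) go beyond the bounds of~\cite{kr,schwarz} even for algebraic automorphisms. The equivalence in (b) is false for $r=d$; see Example~\ref{ex.torus}.

Next we answer the two local forms of question (i) for all self-dual representations. If a stratum $S$ has stabilizer $K$ and slice representation $E\oplus\CC^s$, with $E^K=0$ and $s=\dim S$, we call $(K,E)$ the \emph{transverse representation} of $S$. By Lemma~\ref{lem.lr}, a self-dual representation can be replaced by one with trivial principal stabilizer, without changing $X$ or its strata.

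\begin{thm}\label{thm2}
Suppose that $V$ has trivial principal stabilizer and is self-dual as a representation of $G^0$. Consider strata $S$ of the following three types.

\smallskip
{\rm(1)} $S$ has codimension one.

{\rm(2)} $K^0=\SL_2$ acts on $E$ as on $(\CC^2)^3$, and $K$ has a nonzero quadratic invariant on $E$.

{\rm(3)} $E=\CC^2$, $K\subset\SL_2$ is binary icosahedral, and $\dim S>0$.

\smallskip\noindent
The Luna stratification is analytically intrinsic if and only if no stratum has type {\rm(1)} or {\rm(2)}. It is topologically intrinsic if and only if no stratum has any of the three types.
\end{thm}

This covers all finite groups and all orthogonal and symplectic representations. Types (2) and (3) are not orthogonal. So for orthogonal $V$ the stratification is topologically intrinsic exactly when there is no stratum of codimension one. For $r$ copies of the adjoint representation of a simple group, this means $r\ge2$, or $r\ge3$ in type $A_1$ \cite[Proposition 3.1]{schwarz}.

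One might now expect Schwarz's condition $c(V)\ge3$ to suffice for homeomorphisms. It does not, and no bound independent of $G$ does. Let $h(G)$ be the maximum of $2$ and the Coxeter numbers of the simple factors of $G^0$.

\begin{thm}\label{thm3}
{\rm(a)} If $V$ has trivial principal stabilizer and $c(V)>h(G)$, then the Luna stratification is topologically intrinsic.

\smallskip
{\rm(b)} For every $n\ge2$ there is a representation with $c(V)=h(G)=n$ and a homeomorphism of $X$ which does not permute the strata.
\end{thm}

If $W$ has trivial principal stabilizer then $c(W^r)\ge r$, so (a) applies for $r>h(G)$, whatever the dimension of $W$. We do not obtain a necessary and sufficient condition valid for all representations.

Our last result concerns question (ii). For algebraic automorphisms and $r\ge3$ it is \cite[Theorem 1.3]{kr}.

\begin{thm}\label{thm4}
Let $r\ge2$ and $(n,r)\ne(2,2)$. Then every homeomorphism of $\Mat_n^r\catq\GL_n$ maps each Luna stratum to itself.
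\end{thm}

The proofs do not use vector fields. If a stratum with stabilizer $K$ cannot be distinguished from an adjacent stratum with stabilizer $H$, we show that $K/H$ and its fixed point sets satisfy strong connectivity conditions. The idea of passing from $V$ to fixed subspaces is taken from~\cite{kr}.

\section{Actions of reductive groups}

We recall the facts we need from \cite{luna1,luna2} and \cite[Section 6]{pv}. All quotient maps are denoted by $\pi$. A point is \emph{properly stable} if its orbit is closed and its stabilizer is finite.

\subsection{Slices}
Let $S$ be a stratum with stabilizer $K$. The points with closed orbit and stabilizer $K$ form a dense open subset $V^{\langle K\rangle}$ of $V^K$, which is a principal $N_G(K)/K$-bundle over $S$. The closure $\overline S=\pi(V^K)$ is the union of the strata whose stabilizers contain a conjugate of $K$.

Let $x\in V^{\langle K\rangle}$, with slice $E\oplus\CC^s\subset V$, and put $Z=E\catq K$. Choose homogeneous generators $F_j$ of $\CC[Z]$, and let $Z_\varepsilon$ be defined by $|F_j|<\varepsilon^{\deg F_j}$ for all $j$. Let $B\subset \CC^s$ be a convex open neighborhood of $0$. For small $\varepsilon$ and $B$, the slice theorem identifies $Z_\varepsilon\times B$ with a neighborhood of $\pi(x)$, preserving $\delta$. We call this a \emph{standard neighborhood}. Its preimage in $V$ is $G\times_K(\pi^{-1}(Z_\varepsilon)\times B)$, which deformation retracts equivariantly onto $G/K$. Three consequences will be used often.

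\begin{itemize}
\item Over $S$, the map $\pi$ is equivariantly locally trivial.
\item The codimension of $\pi^{-1}(S)$ in $V$ is that of the null cone in $E$.
\item If $V$ has trivial principal stabilizer then so does $E$, and $c(E)\ge c(V)$.
\end{itemize}
By scaling, $R\cap Z_\varepsilon\to R$ is a homotopy equivalence for every stratum $R$ of $Z$.

\subsection{Fixed points}
Let $L\subset G$ be reductive. The map $V^L\catq N_G(L)\to X$ is finite, and a point of $V^L$ has a closed $G$-orbit if and only if it has a closed $N_G(L)$-orbit. Thus $\pi(V^L)$ is closed and irreducible, and is the union of the strata whose stabilizers contain a conjugate of $L$. Suppose $L\subset K$. Then the slice at $x$ for the action of $N_G(L)$ on $V^L$ is $E^L\oplus\CC^s$. The connected components of $(G/K)^L$ are orbits of the connected centralizer $C_G(L)^0$.

\begin{lem}\label{lem.lr}
Let $P$ be a principal stabilizer. The representation of $N_G(P)/P$ on $V^P$ has trivial principal stabilizer, and $V^P\catq N_G(P)\to X$ is an isomorphism preserving $\delta$.
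\end{lem}

\begin{proof}
Only the assertion about $\delta$ is not part of the Luna--Richardson theorem~\cite{lr}. Let $x\in V^P$ have closed orbit, stabilizer $K$ and slice $E'$. Since $V^{\langle P\rangle}$ is dense in $V^P$, the group $P$ is a principal stabilizer of $E'$. The same theorem gives a graded isomorphism $\CC[E']^K\simeq\CC[E'^P]^{N_K(P)}$. The dimensions of the degree one parts are the two values of $\delta$.
\end{proof}

\section{The overall strategy}

\subsection{A largest stratum that can be moved}
The next proof combines the grouping of points by local type, as in King~\cite{king}, with Prill's good neighborhoods~\cite{prill}.

\begin{prop}\label{prop.key}
Suppose that the stratification of $X$ is not topologically (respectively, analytically) intrinsic. Then there are a stratum $S$ of dimension $s$ with transverse representation $(K,E)$, a stratum $T$ of $Z=E\catq K$ of dimension $m\ge1$, and a point $y\in T$, with the following properties.

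\smallskip
{\rm(a)} $\overline T=T\cup\{0\}$, and $\overline T\times\CC^s$ is a topological (respectively, complex) manifold near the origin. The stratum $T$ has the integral homology of $S^{2m-1}$.

\smallskip
{\rm(b)} If $F\supset\overline T$ is a union of strata of $Z$, the germs of $F\times\CC^s$ at $(0,0)$ and $(y,0)$ are homeomorphic.

\smallskip
{\rm(c)} If $\Omega$ is a small standard neighborhood of $y$ and $R\ne\{0\},T$ is a stratum of $Z$, then $R\cap\Omega\to R$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Let $e(p)$ be the maximum of $\delta(p')$ over all $p'$ such that the germs $(X,p)$ and $(X,p')$ are isomorphic in the category considered. The function $e$ is constant on strata and is preserved by local isomorphisms. Hence $e\ne\delta$. Choose $S$ of maximal dimension among the strata where $e>\delta$, and write $e=s+m$ on $S$.

There is an isomorphism $\varphi$ from a small neighborhood $P$ of the origin in $Z\times\CC^s$ onto a standard neighborhood $Y_\varepsilon\times B$, where $\dim B=s+m$, taking the origin to the origin. By maximality, $e(p)=\delta(p)$ whenever $\delta(p)>s$. So $\delta\circ\varphi$ equals $s+m$ on $P\cap(0\times\CC^s)$ and equals $\delta$ elsewhere. Consequently every nonzero stratum of $Z$ has dimension at least $m$. If $T$ is the union of those of dimension $m$, then $\varphi$ maps $P\cap((T\cup0)\times\CC^s)$ onto $0\times B$. Since $T\cup0$ is a cone, its local homology at $0$ shows that $T$ has the homology of $S^{2m-1}$. In particular $T$ is nonempty and connected, so it is a single stratum. This proves (a).

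For $R\ne\{0\},T$ put $\widetilde R=R\times\CC^s$. Then $\varphi(\widetilde R\cap P)$ is open and closed in a level set of $\delta$. It therefore has the form $(R'\cap Y_\varepsilon)\times B$, with $R'$ a union of strata of $Y$. Translations in $B$ now prove (b) for any $y\in T$ with $(y,0)\in P$.

Call an open set $O$ \emph{good at} $p\in O$ if $p$ has a basis of open neighborhoods $O'$ such that $\widetilde R\cap O'\to\widetilde R\cap O$ is a weak equivalence. If $O_1\subset O_2$ are both good at $p$, then $\widetilde R\cap O_1\to\widetilde R\cap O_2$ is a weak equivalence. To see this, choose $O_1'\subset O_2'\subset O_1\subset O_2$ from the two bases and compare homotopy groups. The product description shows that $P$ is good at both $(0,0)$ and $(y,0)$. Also $Z\times\CC^s$ is good at $(0,0)$, and $\Omega\times B'\subset P$ is good at $(y,0)$ for a small ball $B'$. The inclusions $\Omega\times B'\subset P\subset Z\times\CC^s$ give (c).
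\end{proof}

For the rest of this section we keep this notation and assume that $V$ has trivial principal stabilizer and $c(V)\ge2$. Let $\NC\subset E$ be the null cone, $H\subsetneq K$ the stabilizer of $T$, and $A$ a maximal torus of $H$. Put $\Gamma=N_K(H)/H$. It acts freely on $E^H\setminus\NC$, with quotient $T$. By (c), $T$ lies in the closure of every nonzero stratum. Hence
\begin{equation}\label{e.sub}
\text{every nonzero closed orbit in $E$ has a stabilizer contained in $H$.}
\end{equation}

\subsection{Connectivity of $K/H$}

\begin{lem}\label{lem.conn}
Let $L\subset H$ be reductive with $\pi(E^L)\ne\overline T$, and let $R$ be the stratum dense in $\pi(E^L)$. Suppose that $\Sigma=E^L\setminus\pi^{-1}(R)$ has codimension at least $k\ge1$ in $E^L$. Then $(K/H)^L$ is $(2k-2)$-connected. It is $(2k-1)$-connected if $\NC\cap E^L$ has codimension greater than $k$ in $E^L$.
\end{lem}

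One may always take $k=1$. If $H\neq1$, one may take $L=1$ and any $k\le c(V)$. In particular, $K/H$ is then $2$-connected.

\begin{proof}
The open subset $O=E^L\cap\pi^{-1}(\Omega)$ of $E^L$ deformation retracts onto $(K/H)^L$. The map $E^L\setminus\Sigma\to R$ is a locally trivial fibration. By Proposition~\ref{prop.key}(c), $O\setminus\Sigma\to E^L\setminus\Sigma$ is a weak equivalence. By general position, $E^L\setminus\Sigma$ is $(2k-2)$-connected and $\pi_i(O\setminus\Sigma)\to\pi_i(O)$ is onto for $i\le2k-1$. This proves the first assertion.

The group $\pi_{2k-1}(E^L\setminus\Sigma)$ is normally generated by small linking spheres, one for each component $\Sigma'$ of $\Sigma$ of codimension $k$. If $\Sigma'$ meets $O$, its linking sphere can be chosen to bound a disc in $O$. So it suffices to show that each $\Sigma'$ meets $O$. By hypothesis, a general point of $\Sigma'$ lies over a stratum $R'\ne\{0\}$. By the slice theorem, $\Sigma$ is locally a product along $R'$, and so is each of its irreducible components. Thus $\pi(\Sigma')\cap R'$ is open and closed in $R'$, and equals $R'$. Since $R'$ meets $\Omega$, we are done.
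\end{proof}

\subsection{The fixed points of a maximal torus}

\begin{lem}\label{lem.finite}
Suppose that a nontrivial finite subgroup of $\GL_m$ acts freely on $\CC^m\setminus0$ and that the quotient has the integral homology of $S^{2m-1}$. Then either $m=1$, or $m=2$ and the group is binary icosahedral.
\end{lem}

\begin{proof}
If $m\ge2$ the group is perfect. By a theorem of Zassenhaus \cite[Section 6.2]{wolf}, the only nontrivial perfect finite group with a free linear action on a sphere is the binary icosahedral group. Its third homology group is $\ZZ/120$, which excludes $m\ge3$.
\end{proof}

\begin{prop}\label{prop.torus}
{\rm(a)} If $\rk H<\rk K$, then $\NC\cap E^A$ has codimension at most $2$ in $E^A$.

\smallskip
{\rm(b)} If $\rk H=\rk K$, then $E^A=E^H$, the group $N_K(A)$ normalizes $H$, and $\Gamma=(K/H)^A$ is finite and nontrivial. Either $m=1$, or $m=2$ and $\Gamma$ is binary icosahedral.
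\end{prop}

\begin{proof}
(a) Put $F=\pi(E^A)$ and $M=N_K(A)/A$. By~\eqref{e.sub}, $A$ is a maximal torus in the stabilizer of every nonzero point of $E^A$ with closed orbit. Hence all points of $E^A\setminus\NC$ are properly stable for $M$. By conjugacy of maximal tori, the finite map $E^A\catq M\to F$ is bijective, so it is a homeomorphism.

The same argument in the slice over $y$ shows that near $y$ the space $F$ is homeomorphic to the quotient of a complex vector space by the finite group $N_H(A)/A$. So $F$ is a rational homology manifold at $y$. By Proposition~\ref{prop.key}(b), $F\setminus0$ has the rational homology of an odd-dimensional sphere. If $\NC\cap E^A$ had codimension at least $3$, we would get
\[ 0=H^4(F\setminus0;\QQ)=H^4_M(E^A\setminus\NC;\QQ)=H^4(BM;\QQ). \]
But the last group is nonzero. Indeed, $\dim M>0$, so the Lie algebra of a maximal compact subgroup of $M$ carries a nonzero invariant quadratic form.

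(b) If $H=1$ then $\Gamma=K$ is finite and the first sentence is clear. If $H\ne1$ then $K/H$ is $2$-connected, so it equals $K^0/H^0$. Then $(K/H)^A$ is the set of cosets of the Weyl group of $H^0$ in that of $K^0$, and has more than one point. By Lemma~\ref{lem.conn}, $\pi(E^A)=\overline T$. Since $\pi$ is finite on $E^A\supset E^H$, we get $E^A=E^H$. As $H$ is the pointwise stabilizer of this space, $N_K(A)$ normalizes $H$. As $N_K(A)$ is transitive on $(K/H)^A$, this set is $\Gamma$. In both cases $T=(E^H\setminus0)/\Gamma$, and Lemma~\ref{lem.finite} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Write $W=\bigoplus U_i$ with $1\le\dim U_i\le d<r$, and put $V=W^r$. Let $D_i\subset V$ be the set of $r$-tuples whose projections to $U_i$ do not span $U_i$. It is irreducible, of codimension $r+1-\dim U_i\ge2$.

\begin{lem}\label{lem.span}
If $V$ has a properly stable point, then every $v\notin\bigcup D_i$ is properly stable, and its stabilizer acts trivially on $W$.
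\end{lem}

\begin{proof}
The second assertion is clear. Let $\lambda$ be a one-parameter subgroup such that $\lim_{t\to0}\lambda(t)v$ exists. Then all weights of $\lambda$ on each $U_i$ are nonnegative, so the limit exists at every point of $V$. By the Hilbert--Mumford criterion, $\lambda$ is trivial, and so $v$ is properly stable.
\end{proof}

The lemma applies equally to $N_G(L)/L$ acting on $V^L=(\bigoplus U_i^L)^r$, for any reductive $L$. In proving (a) and (b) we may assume, by Lemma~\ref{lem.lr}, that $V$ has trivial principal stabilizer. Then $c(V)\ge2$. Suppose that the stratification is not topologically intrinsic. We use the notation of Section 3, and fix $x\in V^{\langle K\rangle}$ with slice $E\oplus\CC^s$.

\subsection{Proof of part (a)}
Suppose first that $\rk H=\rk K$. The group $N_G(H)/H$ acts on $V^H$ with trivial principal stabilizer. The points with stabilizer conjugate to $\Gamma$ have codimension $m\le2$ near $x$. By Lemma~\ref{lem.span}, $m=2$ and they are dense in one of the sets $D_i$ for $V^H$. The stabilizer of a general point of such a set fixes a hyperplane of $W^H$ pointwise. So $\Gamma$ is cyclic, contrary to Proposition~\ref{prop.torus}(b).

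Thus $\rk H<\rk K$, and $\NC\cap E^A$ has a component $\NC_1$ of codimension at most $2$. For the action of $N_G(A)/A$ on $V^A$, the points of $V^{\langle H\rangle}$ are properly stable. The points of $N_G(A)^0(x+\NC_1+\CC^s)$ are not, and they lie over $\overline S$. They form a set of codimension at most $2$, whose closure must be one of the sets $D_i$ for $V^A$. This forces $r=d+1$ and proves (a).

It also shows that some summand $U=U_i$ has dimension $d$ and is fixed pointwise by $A$, and that $D=D_i$ satisfies
\begin{equation}\label{e.D}
V^K\subset D,\qquad \pi(D\cap V^A)\subset\overline S .
\end{equation}
For the first inclusion we use the density of $N_G(K)(x+\CC^s)$ in $V^K$.

\subsection{The transverse representation when $r=d+1$}

\begin{lem}\label{lem.sl}
There is a $p\ge2$ such that $K=\SL_p$ and $E=(\CC^p)^{p+1}$.
\end{lem}

\begin{proof}
By~\eqref{e.D}, $V^{\langle H\rangle}$ misses $D$, so $H$ acts trivially on $U$. The determinant of $K$ on $U$ is trivial. For $H\ne1$ this holds because $K/H$ is connected and simply connected. For $H=1$ it holds because $E\setminus\NC$ is $2$-connected, so that
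\[ \Hom(K,\CC^*)=H^2(BK;\ZZ)=H^2(T;\ZZ)=0. \]

Write $U=U^K\oplus U'$ and $p=\dim U'$. Then $p\ne0$ by~\eqref{e.D}, and hence $p\ge2$. The set $V^{\langle K\rangle}$ is dense in $V^K$ and stable under $\GL_r$. So we may choose $x$ with $U$-component $(u_1,\dots,u_{d-p},0,\dots,0)$, where the $u_j$ form a basis of $U^K$. Let $Q=U'^{\,p+1}\subset V$ occupy the last $p+1$ positions, and let $D_Q\subset Q$ be the set of tuples not spanning $U'$. The projection $V\to Q$ kills the tangent space to $Gx$. We may therefore take $E=Q\oplus E_1$, with $E_1$ in the kernel of this projection.

A point of $Q\setminus D_Q$ has a closed $K$-orbit, and its stabilizer is the kernel of $K\to\SL(U')$. By~\eqref{e.sub} this kernel is $H$. Thus $\Gamma=K/H\subset\SL_p$.

For small $z\in E^H$ we have $z\in\NC$ if and only if $x+z\in D$. One direction follows from~\eqref{e.D}. The other holds because the maximal minors defining $D$ are $K$-invariant and vanish at $x$. Write the $U$-component of $x+z$ as a block matrix $\left(\begin{smallmatrix}I+\alpha&\beta\\ \gamma&q\end{smallmatrix}\right)$, with $q\in Q$. The condition $x+z\in D$ reads $q-\gamma(I+\alpha)^{-1}\beta\in D_Q$. The left side is a submersion $E^H\to Q$ near $0$, with differential $z\mapsto q$. Passing to tangent cones gives $\NC\cap E^H=D_Q\times E_1^H$.

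Now $Q\setminus D_Q$ is a principal $\SL_p$-bundle over $\CC^{p+1}\setminus0$. So $T$ is homotopy equivalent to a bundle over $S^{2p+1}$ with fiber the smooth affine variety $\SL_p/\Gamma$. If this fiber has dimension $b$, the homology of $T$ vanishes above degree $2p+1+b$. But $H_{2m-1}(T)\ne0$ and $m=p+1+b+\dim E_1^H$. Hence $\Gamma=\SL_p$ and $E^H=Q$.

It remains to show that $H=1$. Suppose not. Since $\pi_3(K/H)\ne0$, Lemma~\ref{lem.conn} gives $\codim\NC\le2$. As $\NC\subset D_Q\times E_1$, these two sets are equal. Since $Z\ne\overline T$, the algebra $\CC[E_1]^H$ contains an irreducible $\SL_p$-module in positive degree. Its dual occurs in $\CC[D_Q]$, because the quotient $\CC[U'^{\,p-1}]$ contains every irreducible module. Pairing the two gives a $K$-invariant of positive degree which is nonzero on $D_Q\times E_1=\NC$. This is impossible.
\end{proof}

\subsection{Proof of parts (b) and (c)}
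If the stratification is topologically intrinsic, the other two conditions in (b) clearly hold. If it is not, Lemma~\ref{lem.sl} gives $Z=\CC^{p+1}$, so $X$ is smooth along $S$. To finish (b) we construct an algebraic automorphism taking $\pi(x)$ into $X_\pr$.

Let $W'$ be the sum of the summands other than $U$. The set $G(x+D_Q+\CC^s)$ lies in $D$ and has codimension $2$, so it is dense in $D$. Each of its points is fixed by a conjugate of a nontrivial unipotent element of $K$. A general point of $D$ spans a general hyperplane of $U$ and spans every other summand. So this unipotent element is a transvection of $U$, fixing that hyperplane, and acts trivially on $W'$.

Let $G_1$ be generated by all elements of $G$ which are transvections on $U$ and trivial on $W'$. It is a connected normal semisimple subgroup, and it contains $K$. It is irreducible on $U$, since a transvection moves only one irreducible summand and a general hyperplane contains no summand. An irreducible semisimple Lie subalgebra of $\mathfrak{gl}(U)$ containing an operator of rank one is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$; see~\cite{gqs}. So $G_1=\SL(U)$ or $\Sp(U)$. By classical invariant theory,
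\[ V\catq G_1=J\oplus W'^{\,r},\qquad J\simeq\textstyle\bigwedge^d\CC^r\ \text{ or }\ \bigwedge^2\CC^r, \]
and $G/G_1$ acts on $J$ through a character $\chi$.

The image $(j,x')$ of $x$ has a closed $G/G_1$-orbit, with trivial stabilizer because $K\subset G_1$. So $(j',x')$ lies over $X_\pr$ for general $j'\in J$. If $j\ne0$, an element of $\GL(J)$ takes $(j,x')$ to $(j',x')$. If $j=0$, the orbit of $x'$ is closed and free, so there is a polynomial $f$ on $W'^{\,r}$ with $f(gw)=\chi(g)f(w)$ and $f(x')=1$. We then use $(u,w)\mapsto(u+f(w)j',w)$. Both maps commute with $G/G_1$ and descend to $X$. This proves (b).

For (c) take $d=n$, and suppose that the conditions fail. The principal stabilizer $P$ is trivial, since otherwise part (a) would apply to $W^P$. So $U=W$, and $G$ is generated by $G_1$ and finitely many scalars. If $G_1=\SL(W)$, the origin is the only non-principal stratum, whence $G=K\subset G_1$. Otherwise $G^0=\Sp(W)$ with $n\ge4$. Conversely, if $G=\SL(W)$ then $X=\CC^r$ is smooth and has two strata. If $G^0=\Sp(W)$ with $n\ge4$, then $X$ is the quotient of $\bigwedge^2\CC^r$ by finitely many scalars. It is smooth at the non-principal points of rank $n-2$. \qed

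\begin{example}\label{ex.torus}
Let $\CC^*$ act on $W=\CC^4$ with weights $1,1,2,-2$, and take $r=d=1$. Then $X=\{ac=b^2\}\times\CC$, and $X_\pr$ is the smooth locus. The origin is a stratum, and translations of the second factor move it into a larger one.
\end{example}

\section{Proof of Theorem~\ref{thm2}}

The conditions are necessary. In type (1), $X$ is smooth along $S$. In type (2), $E\catq K^0=\CC^3$ has the quadratic $K^0$-invariants as coordinates, and $K/K^0$ fixes a nonzero vector in it. Translation by this vector moves the origin of $E\catq K$. In type (3), $E\catq K$ is the cone over the Poincar\'e sphere, so $X$ is a topological manifold along $S$ by the double suspension theorem~\cite{cannon}. We now prove sufficiency.

\subsection{Counting weights}
For the moment let $E$ be any representation of a reductive group $K$ which is self-dual over $K^0$, with null cone $\NC$. Let $\Theta$ be a maximal torus of $K$. For a subspace $\Pi$ of its rational character space, let $\Theta_\Pi$ be the subtorus annihilated by $\Pi$, and put
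\[ E_\Pi=E^{\Theta_\Pi},\qquad K_\Pi=C_K(\Theta_\Pi)^0/\Theta_\Pi . \]
The weights of $E_\Pi$ and the roots of $K_\Pi$ are those lying in $\Pi$. For a line $\ell$, let $2n(\ell)$ be the number of nonzero weights of $E$ on $\ell$, with multiplicity, minus the number of roots on $\ell$. Thus $n(\ell)\ge-1$ is an integer. Call $\ell$ \emph{positive} if $n(\ell)\ge1$. We have
\begin{align}
\dim E-\dim K&=\dim E^\Theta+2\textstyle\sum n(\ell)-\rk K, \label{e.dim}\\
\codim\NC&\ge\dim E^\Theta+\textstyle\sum n(\ell). \label{e.null}
\end{align}
The second formula is the usual Hilbert--Mumford estimate: $\NC$ is swept out by finitely many Borel-stable subspaces, each containing half of the nonzero weights. Both formulas also apply to $(K_\Pi,E_\Pi)$, and $\dim\pi(E_\Pi)\ge\dim E_\Pi-\dim K_\Pi$.

Suppose that $E^\Theta=0$. If $\ell$ is positive, then $E_\ell$ contains a nonzero point with closed orbit. If $\ell$ is not positive, then either $E_\ell=0$, or $\ell$ contains a root $2\epsilon$ and $E_\ell=\CC^2$ has weights $\pm\epsilon$.

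\begin{lem}\label{lem.rank}
If $K$ is infinite, $E$ has trivial principal stabilizer, and $E\catq K$ has no stratum of codimension one, then $\dim E\catq K\ge\rk K+2$.
\end{lem}

\begin{proof}
Use induction on $\dim E\catq K$. If $E^\Theta\ne0$, apply the lemma to the transverse representation at a nonzero point of $E^\Theta$. Let $E^\Theta=0$. If $\rk K=1$, then $\dim E\catq K$ is odd by~\eqref{e.dim}, and it is not $1$. If $\rk K\ge2$, there is a positive line by~\eqref{e.dim}. It yields a stratum of positive dimension whose stabilizer has rank $\rk K-1$. Apply the lemma to its transverse representation.
\end{proof}

Now let $V$ be as in the theorem, with no stratum of type (1). Its transverse representations inherit these hypotheses. For a non-principal stratum, \eqref{e.dim} and \eqref{e.null} give
\[ 2\codim\NC\ge\dim E\catq K+\rk K+\dim E^\Theta\ge3. \]
So $c(V)\ge2$. Suppose that the stratification is not topologically (respectively, analytically) intrinsic. We use the notation of Section 3, with $A\subset\Theta$, and show that $S$ has type (2) or (3) (respectively, type (2)).

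\subsection{The case $\rk H=\rk K$}
If $H=1$, then $m=\codim S\ne1$. By Proposition~\ref{prop.torus}(b), $E=\CC^2$ and $K$ is binary icosahedral. Then $Z\times\CC^s$ is singular at the origin. If $s=0$ it is not even a topological manifold, as its local fundamental group is nontrivial. By Proposition~\ref{prop.key}(a), we are in the topological case and $S$ has type (3).

We show that $H\ne1$ is impossible. In this case $\dim Z>m=\dim E^\Theta$, so there is a positive line $\ell$. By~\eqref{e.dim}, $\dim\pi(E_\ell)>m$. By Lemma~\ref{lem.conn}, $(K/H)^{\Theta_\ell}$ is a single orbit of the rank one group $K_\ell$. It contains $(K/H)^\Theta=\Gamma\ne1$. Therefore $\ell$ contains a root $\alpha$ which is not a root of $H$, and $|\Gamma|=2$. Hence $m=1$.

The roots of $H$ form a closed subsystem, stable under the Weyl group of $K^0$ by Proposition~\ref{prop.torus}(b). It meets every simple factor, because $\pi_2(K/H)=0$. So the factor containing $\alpha$ has two root lengths, $\alpha$ is short, and its long roots belong to $H$. All weights on $\ell$ then lie in $\ZZ\alpha$. Since $\dim E^\Theta=1$ and $n(\ell)\ge1$, the $K_\ell$-module $E_\ell$ is irreducible of dimension at least $5$. Thus $2\alpha$ is a weight.

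A long root $\beta$ of this factor is a sum of two short roots, so it lies in the convex hull of the Weyl orbit of $2\alpha$. Therefore $\beta$ is also a weight. But then the root subgroup of $\beta$ acts nontrivially on $E^\Theta=E^H$, a contradiction.

\subsection{The case $\rk H<\rk K$}
Put $\rho=\rk K$. By~\eqref{e.sub}, $E^\Theta=0$. By Lemma~\ref{lem.rank} and~\eqref{e.dim},
\begin{equation}\label{e.sum}
\textstyle\sum n(\ell)\ge\rho+1 .
\end{equation}
By~\eqref{e.sub} again, $\Theta_\ell$ is conjugate to $A$ for each positive $\ell$. So $A=\Theta_{\ell_0}$ for a positive line $\ell_0$, and all positive lines are conjugate under $N_K(\Theta)$. Put $n_0=n(\ell_0)$. Proposition~\ref{prop.torus}(a) and~\eqref{e.null} give $n_0\le2$. Since $E^A$ has properly stable points for $K_{\ell_0}$, we have $m\le\dim\pi(E^A)=2n_0-1$.

\smallskip
{\bf Step 1.} \emph{If $n_0=2$ then $\ell_0$ contains a root.}

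Otherwise $K_{\ell_0}=\CC^*$ and $E^A\setminus\NC=(\CC^2\setminus0)^2$. The components of $(K/H)^A$ are copies of $\CC^*$. By Lemma~\ref{lem.conn} with $k=1$, we get $\pi(E^A)=\overline T$, so $m=3$. The subspace $E^H\subset E^A$ has dimension $3+\dim\Gamma$, so it meets $\NC$ nontrivially. Hence $\Gamma$ is infinite, so $E^H=E^A$ and $\Gamma^0=\CC^*$. Since $H_1(T)=0$, the group $\Gamma/\Gamma^0$ is perfect and acts trivially on $\Gamma^0$. Then $H^2(T;\QQ)=H^2(B\Gamma;\QQ)\ne0$, a contradiction.

\smallskip
{\bf Step 2.} \emph{If $\rho=1$ then $S$ has type {\rm(2)}.}

By~\eqref{e.sum} and Step 1, $K^0=\SL_2$ and $\dim E=6$. The group $H$ is finite. If $H\ne1$, then $K=K^0H$ and $H\cap K^0=1$, because $K/H$ is $2$-connected. So in any case $K^0$ acts freely on all nonzero closed orbits. The binary forms $u^3+v^3$ and $u^5+v^5$ have closed orbits and nontrivial stabilizers. Hence $E=(\CC^2)^3$.

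If $H\ne1$, then $K=K^0H$ fixes the image of $E^H$ in $E\catq K^0=\CC^3$, which is nonzero. If $H=1$, then $K=K^0$ by Lemma~\ref{lem.finite}. Either way $K$ has a nonzero quadratic invariant.

\smallskip
It remains to exclude $\rho\ge2$. For a plane $\Pi\supset\ell_0$, let $n(\Pi)$ be the sum of $n(\ell)$ over the lines $\ell\ne\ell_0$ in $\Pi$. By~\eqref{e.sum}, $\sum n(\Pi)\ge\rho+1-n_0\ge1$.

\smallskip
{\bf Step 3.} \emph{If $n(\Pi)\ge1$, then $n(\Pi)=n_0=1$ and $\ell_0$ contains no root. Moreover, $\Pi$ contains a weight $\epsilon$ such that $2\epsilon$ is a root whose reflection moves $\ell_0$.}

We have $\dim\pi(E_\Pi)\ge2n_0>m$. By Lemma~\ref{lem.conn}, $(K/H)^{\Theta_\Pi}$ is a single orbit of $C=C_K(\Theta_\Pi)^0$. If $\ell\subset\Pi$ is positive, then $\Theta_\ell$ fixes a point of this orbit, and so is conjugate to $A$ in $C$. Thus the positive lines in $\Pi$ form one orbit of the Weyl group of $K_\Pi$. There are at least two of them, so $K_\Pi$ is not a torus. Recall that $E_\Pi$ has no zero weight. This excludes type $G_2$.

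In type $A_2$ the root lines carry no weights, and the minuscule weights occur. So the positive lines are the three minuscule lines. Then $n_0=1$ by Step 1, and $n(\Pi)=2-3<0$.

In type $C_2$, with long roots $\pm2\epsilon_1,\pm2\epsilon_2$, the short root lines carry no weights, and each irreducible summand has the weight $\epsilon_1$. If the long root lines are positive, then $n(\Pi)=n_0-2\le0$. Otherwise $\epsilon_1$ has multiplicity one and $3\epsilon_1$ is not a weight. Then $E_\Pi$ is irreducible with highest weight $\epsilon_1$ or $2\epsilon_1+\epsilon_2$. The first has no positive lines, and the second contains $\epsilon_1$ twice.

So the root system of $K_\Pi$ is $A_1$ or $A_1\times A_1$. Weyl orbits of lines then have at most two elements, and root lines are fixed. Hence there are exactly two positive lines and neither contains a root. Step 1 gives $n_0=1$. Finally, $n(\Pi)\ge1$ forces $n(\ell)=0$ on the root lines. This proves Step 3.

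\smallskip
{\bf Step 4.} \emph{The case $\rho\ge2$ does not occur.}

By Step 3 there are at least $\rho$ planes with $n(\Pi)=1$. In particular $\rho\ge3$. They provide $\rho$ pairwise non-proportional weights $\epsilon_i$ such that $2\epsilon_i$ is a root. A root which is twice a weight is a long root in a factor of type $C_j$, $j\ge1$. So $K^0$ is isogenous to a product of symplectic groups, with long roots $\pm2\epsilon_1,\dots,\pm2\epsilon_\rho$.

The weights of $E$ are the $\pm\epsilon_i$ and the $N_K(\Theta)$-conjugates of $\pm\mu\in\ell_0$, all with multiplicity one. By Step 3 we may choose signs so that $\mu=\sum a_i\epsilon_i$ with all $a_i$ positive integers.

By~\eqref{e.null} and~\eqref{e.sum}, $\codim\NC\ge3$. So $K/H$ is $3$-connected by Lemma~\ref{lem.conn}, and $\pi_3(H)\to\pi_3(K)$ is onto. Hence $K^0$ has at most $\rk H=\rho-1$ simple factors, and we may assume that $\epsilon_1+\epsilon_2$ is a root. Then $\mu-\epsilon_1-\epsilon_2$ is a weight. It is shorter than $\mu$ in the invariant norm for which the $\epsilon_i$ are orthonormal, so it is one of the $\pm\epsilon_i$. This forces $\rho=3$ and $\mu=\epsilon_1+\epsilon_2+\epsilon_3$. But then $\dim E=14$ and $\dim K\ge13$, contrary to Lemma~\ref{lem.rank}. \qed

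\section{Proof of Theorem~\ref{thm3}}

(a) Put $h=h(G)$, so that $c(V)\ge h+1\ge3$. Suppose that the stratification is not topologically intrinsic, and use the notation of Section 3. If $H=1$, both parts of Proposition~\ref{prop.torus} give $\codim\NC\le2$, which is false. So $H\ne1$, and $K/H$ is $2h$-connected by Lemma~\ref{lem.conn}.

Every nilpotent element $e$ of the Lie algebra of $G$ satisfies $(\operatorname{ad}e)^{2h-1}=0$. A principal nilpotent element of a simple Lie algebra with Coxeter number $h'$ satisfies $(\operatorname{ad}e)^{2h'-2}\ne0$. So the simple factors of $K$ and $H$ have Coxeter numbers at most $h$, and the rational homotopy groups of $K$ and $H$ vanish above degree $2h-1$. Those of $K/H$ therefore vanish above degree $2h$. Hence $K/H$ is simply connected and rationally acyclic. But it is homotopy equivalent to a closed orientable manifold, a quotient of compact groups, of dimension $\dim K/H>0$. This is a contradiction.

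\smallskip
(b) Let $G=\SL_n\times\CC^*$ act on
\[ V=\{(\xi,v_0,v_1,\dots,v_{2n})\}=(\CC^n)^*\oplus(\CC^n)^{2n+1}, \]
where $\CC^*$ has weights $-2,2,1,\dots,1$. The $\SL_n$-invariants are generated by $f=\xi(v_0)$, of weight $0$, the $\xi(v_i)$ with $i\ge1$, of weight $-1$, and the $n\times n$ minors of $(v_0,\dots,v_{2n})$, of positive weight.

Let $\Sigma$ be the set where all $\xi(v_i)$ with $i\ge1$ vanish or all minors vanish. It has codimension $\min(n,2n,n+2)=n$. Points outside $\Sigma$ have closed orbits and trivial stabilizers. The algebra $\CC[X]$ is generated by $f$ and finitely many monomials $F_j$ in the other generators, each involving both kinds. The common zero set of the $F_j$ in $X$ is $\pi(\Sigma)$. It is a line with coordinate $f$, and its complement is $X_\pr$. So $c(V)=n=h(G)$. The origin is a stratum, since $V^G=0$.

Let positive real numbers act on $X$ by scaling $v_1,\dots,v_{2n}$. This action fixes $f$, and $F_j$ is homogeneous of some degree $e_j>0$. Let $e$ be a common multiple of the $e_j$, and put
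\[ \Lambda=\{\textstyle\sum|F_j|^{2e/e_j}=1\}\subset X_\pr . \]
This is a smooth real hypersurface, meeting each scaling orbit in $X_\pr$ once and transversally. The function $f$ is a submersion on $X_\pr$, because $\xi\ne0$ there, and it is constant on scaling orbits. So $f\colon\Lambda\to\CC$ is a submersion, and it is proper. By Ehresmann's theorem, $\Lambda\simeq\CC\times\Lambda_0$ with $\Lambda_0$ compact. Hence $X$ is homeomorphic to the product of $\CC$ with the open cone over $\Lambda_0$. Translations of $\CC$ move the origin, which is the only zero-dimensional stratum. \qed

\smallskip
For $n\ge3$ the stratification in this example is intrinsic by \cite[Theorem 1.3]{schwarz}. So the algebraic and topological questions really have different answers.

\section{Proof of Theorem~\ref{thm4}}

We run the induction of \cite[Section 9]{kr}, with Theorem~\ref{thm2} as the new input. Put $X_{l,n}=\CC^{lr}\times\Mat_n^r\catq\GL_n$. Its strata are indexed by the representation types $[(d_1,e_1),\dots,(d_t,e_t)]$ with $\sum d_ie_i=n$, and are ordered by closure. We use these facts from \cite[Sections 8 and 9]{kr}.

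\begin{enumerate}
\item The maximal non-principal strata have types $[(a,1),(n-a,1)]$ and codimensions $2(r-1)a(n-a)-1$. For $n\le3$ the strata form a chain.
\item Let $n\ge3$ and let $S$ have type $[(1,1),(n-1,1)]$. The normalization of $\overline S$ is $X_{l+1,n-1}$. It maps the closure of the stratum of type $\tau$ onto the closure of the stratum of type $[(1,1),\tau]$ (Lemma 9.1).
\item An order automorphism of the set of types which fixes every $[(1,1),\tau]$ is the identity (Proposition 8.5).
\end{enumerate}

We prove the theorem for all $X_{l,n}$ by induction on $n$. The representation is orthogonal, and by (1) there is no stratum of codimension one. By Theorem~\ref{thm2}, a homeomorphism $\sigma$ permutes the strata, preserving their order and dimensions. This settles $n\le3$.

For $n\ge4$, $\sigma$ preserves $S$, the non-principal stratum of largest dimension. As a topological space, the normalization of $\overline S$ depends only on the pair $(\overline S,S)$. Indeed, its points over $p$ are the local connected components of $S$ at $p$, and the components of the sets $S\cap O$, with $O$ open, determine its topology. So $\sigma$ lifts to a homeomorphism of $X_{l+1,n-1}$. By induction the lift preserves each stratum. By (2), $\sigma$ fixes every type $[(1,1),\tau]$, and by (3) it fixes all types. \qed

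\end{document}
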